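\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Crystallisation of penetrable rods in mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Crystallisation, Kirkwood--Monroe free energy, Volterra lattice}
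\subjclass[2020]{82B26 (primary), 49J45, 37K10 (secondary)}

\begin{abstract}
The mean-field free energy of penetrable rods with density $\rho$ is
$\int\rho(\log\rho-1)+\iint_{x\le y\le x+1}\rho(x)\rho(y)$.
For every mean density $\xi$ we determine its least value per unit length and
the profiles attaining it. The minimiser is unique up to translation. It is
constant if $\xi\le\xi_c=2.3016\ldots$, and for every $\xi>\xi_c$ it is a
nonconstant periodic function, which we express by elliptic functions.
In particular, freezing occurs exactly at the Kirkwood instability, and the
density does not jump.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fixed density}
Kirkwood and Monroe~\cite{KM} proposed to explain freezing by a free energy with
two terms, the entropy of a density profile and its mean-field pair energy.
Functionals of this kind describe particle systems in the van der Waals
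limit~\cite{GP,GK}. If the Fourier transform of the pair potential takes negative
values, then at high density the constant profile ceases to be a minimiser. The
profiles replacing it are expected to be periodic. This is the mean-field form of
the crystallisation conjecture, for which we refer to the survey~\cite{BL}.
A standard test case is the step potential of penetrable spheres~\cite{LWL}.
We solve this case in dimension one.

Let $S=\RR/L\ZZ$, where $L>0$. A \emph{profile} is a nonnegative integrable
function on $S$, which we also view as a periodic function on $\RR$. Profiles
that agree almost everywhere are identified. We set
\[
 \Phi(\rho)=\int_S\int_0^1\rho(x)\rho(x+s)\,\dd s\,\dd x
 \quad\text{and}\quad
 \cF(\rho)=\int_S\rho(\log\rho-1)\,\dd x+\Phi(\rho)\,.
\]
No temperature appears, because it can be absorbed into $\rho$ by scaling.

Replacing the constant $\xi$ by $\xi+\varepsilon\cos kx$ changes $\cF/L$ by
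\begin{equation}\label{eq:cos}
 \frac{\varepsilon^2}4\Bigl(\frac1\xi+\frac{2\sin k}k\Bigr)+O(\varepsilon^3)\,.
\end{equation}
So the constant profile is unstable once $\xi$ exceeds
\[
 \xi_c=\min_{\pi<k<2\pi}\frac k{2|\sin k|}=2.3016\ldots\,,
\]
which is known as the Kirkwood instability~\cite{GK}. This calculation does not
say whether some other profile wins earlier, nor what the minimisers are
afterwards. Acedo and Santos~\cite{AS} obtained the heuristic estimate $\xi=1$ for
the freezing point of penetrable rods. They left open whether the transition really
occurs there and whether the density jumps.

The rigorous results closest to these questions concern other functionals or
limiting regimes. Gates and Penrose~\cite{GP} and Butt\`a and Lebowitz~\cite{BuL}
established transitions to nonuniform profiles for certain classes of models.
S\"ut\H o~\cite{Su} studied ground states at high density. Giuliani, Lebowitz, and
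Lieb~\cite{GLL} obtained periodic minimisers for functionals with a gradient term
and a completely monotone kernel. Their tool, reflection positivity, is not
available for the step potential. Recently Mun and Rosenzweig~\cite{MR} found the
exact transition point for several other kernels on a circle of fixed length.
For $\cF$, as far as we know, neither the transition point nor the periodicity
of minimisers has been established before. Our first result gives both.

\begin{theorem}\label{thm:1}
For every $\xi>0$ there are a real number $a(\xi)$ and a smooth, positive,
periodic function $u$ with mean value $\xi$ such that every profile $\rho$ with
mean value $\xi$, on a circle of any length $L$, satisfies
\[
 \cF(\rho)\ge a(\xi)L\,,
\]
with equality if and only if $\rho$ is a translate of $u$. If $\xi\le\xi_c$, then
$u$ is constant. If $\xi>\xi_c$, then $u$ is a nonconstant elliptic function whose
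least real period lies in $(1,2]$.
\end{theorem}

\subsection{Fixed chemical potential}
It is convenient to release the constraint on the mass. For $\mu\in\RR$ put
\[
 \Omega(\rho)=\cF(\rho)-\mu\int_S\rho\,\dd x
 \quad\text{and}\quad
 P(\mu)=-\inf_{L,\rho}\frac{\Omega(\rho)}L\,.
\]
The \emph{pressure} $P$ is convex, and $0\le P(\mu)\le e^\mu$. The critical chemical
potential will be $\mu_c=\log\xi_c+2\xi_c=5.4369\ldots$.

The crystal is described as follows. Given real numbers $0<E_1<E_2<E_3$ and $d$,
let $c=\frac12(E_1+E_2+E_3)$ and
\[
 R(E)=E(E-E_1)(E-E_2)(E-E_3)\,,\qquad Q(E)=E^2+(1-c)E+d\,.
\]
We impose the four equations
\begin{equation}\label{eq:sys}
\begin{gathered}
 \int_{E_1}^{E_2}\frac{Q\,\dd E}{\sqrt{|R|}}=0\,,\qquad
 \int_{E_1}^{E_2}\frac{Q\log E\,\dd E}{\sqrt{|R|}}=0\,,\qquad
 \int_{E_2}^{E_3}\frac{Q\,\dd E}{\sqrt{|R|}}=2\pi\,,\\
 \lim_{X\to\infty}\Bigl(X+\log X-\int_{E_3}^X\frac{Q\,\dd E}{\sqrt R}\Bigr)=\mu\,.
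\end{gathered}
\end{equation}
Let $\gamma$ be the periodic solution of $\gamma'^2=R(\gamma)$, $2\gamma''=R'(\gamma)$
that oscillates between $E_1$ and~$E_2$. It is unique up to translation. Finally, set
\begin{equation}\label{eq:cry}
 u=\frac12\Bigl(c-\gamma+\frac{\gamma'}\gamma\Bigr)\,.
\end{equation}

\begin{theorem}\label{thm:main}
For every $\mu\in\RR$ the infimum defining $P(\mu)$ is attained, and the profiles
attaining it are the translates of one positive periodic function $u_\mu$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $\mu\le\mu_c$, then $u_\mu$ is the constant $\xi$ determined by
$\log\xi+2\xi=\mu$.
\item If $\mu>\mu_c$, then \eqref{eq:sys} has exactly one solution, and $u_\mu$ is
given by \eqref{eq:cry}. This function is not constant, and its least period
lies in $(1,2]$.
\item The mean value $\xi(\mu)$ of $u_\mu$ is a continuous function of $\mu$.
\item Let $\rho_L$ minimise $\Omega$ on $\RR/L\ZZ$, and let $\varepsilon,r>0$.
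As $L\to\infty$, the proportion of points $x$ such that $\rho_L$ is within
$\varepsilon$ of a translate of $u_\mu$ throughout $[x-r,x+r]$ tends to $1$.
\end{enumerate}
\end{theorem}

Our starting point is the work of Antoniuk and Reiher~\cite{AR}, who minimised
$\Phi$ over indicator functions of sets of given measure. Their key idea is to
treat the length of the circle as a variable. An extremal configuration then
satisfies a second condition besides the Euler--Lagrange equation, obtained by
inserting an extra piece into the circle, and the two conditions together settle
the problem. In the presence of entropy, the Euler--Lagrange equation turns out to
be the equation for travelling waves of the Volterra lattice~\cite{KvM}.
A solution may have several independent oscillations, one for each gap in the
spectrum of an associated operator. We insert one extra period into each
oscillation separately. This yields one condition for each gap, and these
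conditions cannot hold if there are two or more gaps.

Several other ingredients have a history. Minimising invariant measures are used
as in Mather's theory~\cite{Ma}. Weyl functions and the Miura and Darboux
transformations are standard for integrable lattices~\cite{Te}.
Lemma~\ref{lem:step} is an instance of the spectrality property of Kuznetsov and
Sklyanin~\cite{KS}, and Lemma~\ref{lem:uni} adapts the uniqueness argument for
constrained equilibrium measures~\cite{DS}. Elliptic ground states were found by
finite-gap methods in the Peierls model by Brazovskii, Dzyaloshinskii, and
Krichever~\cite{BDK}. Apart from textbook material, everything we need is proved
below.

The first theorem is a quick consequence of the second.

\begin{proof}[Proof of Theorem~\ref{thm:1} assuming Theorem~\ref{thm:main}]
Using $u_\mu$ as a competitor for other chemical potentials, we see that $\xi(\mu)$ is a
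subgradient of $P$ at $\mu$. Constant profiles show that $P(\mu)/\mu\to\infty$ as
$\mu\to\infty$, so $\xi(\mu)\to\infty$. By (a) and (c), every $\xi\le\xi_c$ equals
$\xi(\mu)$ for some $\mu\le\mu_c$, and every $\xi>\xi_c$ equals $\xi(\mu)$ for some
$\mu>\mu_c$. Now take $u=u_\mu$ and $a(\xi)=\mu\xi-P(\mu)$.
\end{proof}

\subsection*{Organisation}
Section~\ref{sec:pre} provides the variational and spectral tools, and
Section~\ref{sec:proof} combines them to prove Theorem~\ref{thm:main}.
The pressure is computed in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:pre}

Fix $\mu$, and write $z=e^\mu$ and $P=P(\mu)$. For a function $f$ on $\RR$ we put
$f_\pm(x)=f(x\pm1)$, $f_{--}(x)=f(x-2)$, and so on, as well as
\[
 Kf(x)=\int_{x-1}^{x+1}f(s)\,\dd s
 \quad\text{and}\quad
 \Lambda f=f_++f_--Kf\,.
\]
A prime on a function of $x$ and further parameters denotes the derivative in $x$.
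We have $\Omega(\rho)=\int_S\omega(\rho)$, where
$\omega(\rho)=\rho(\log\rho-1-\mu)+\frac12\rho K\rho$.

Let $\cX$ be the set of continuous functions $u\colon\RR\to(0,\infty)$ with
\[
 \log u+Ku=\mu\,.
\]
Every $u\in\cX$ is smooth, obeys $ze^{-2z}\le u\le z$, and solves
\begin{equation}\label{eq:V}
 u'=u(u_--u_+)\,.
\end{equation}
Hence $\cX$ is compact with respect to locally uniform convergence.

\begin{fact}\label{f:min}
On every circle $\Omega$ has a minimiser, and all minimisers belong to $\cX$.
\end{fact}

\begin{proof}
A minimising sequence has bounded entropy, so a subsequence converges weakly
in~$L^1$. The entropy is lower semicontinuous, and $\Phi$ converges because its
kernel is bounded. Let $\rho$ be a minimiser and $\sigma=ze^{-K\rho}$. By the
convexity of the entropy,
\[
 \Omega\bigl(\rho+\varepsilon(\sigma-\rho)\bigr)\le\Omega(\rho)
 -\varepsilon\int_S\Bigl(\rho\log\frac\rho\sigma-\rho+\sigma\Bigr)+O(\varepsilon^2)\,.
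\]
The integrand is nonnegative and vanishes only where $\rho=\sigma$.
\end{proof}

If $\rho\colon\RR\to[0,z]$ is measurable and $L\ge2$, then closing $[0,L]$ up to a
circle changes $\int_0^L\omega(\rho)$ by at most $2z^2$. Therefore
\begin{equation}\label{eq:low}
 \int_0^L\omega(\rho)\,\dd x\ge-PL-2z^2\,.
\end{equation}

A \emph{state} is a translation invariant Borel probability measure $\nu$ on $\cX$.
A \emph{field} is a function of the form $f(x)=\mathsf f(u(\cdot+x))$, where
$\mathsf f\colon\supp\nu\to\CC$ is continuous. Its expectation $\av f$ does not depend
on $x$. We shall freely use
\[
 \av{f_+\phi}=\av{f\phi_-}\,,\qquad \av{fK\phi}=\av{\phi Kf}\,,\qquad \av{f'}=0\,,
\]
the last rule being valid when $f'$ is a field too. A family of fields depending on a
real parameter $\tau$ is \emph{smooth} if all its partial derivatives in $x$ and $\tau$
are jointly continuous in $u$ and $\tau$. A dot denotes the derivative in $\tau$.

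By \eqref{eq:low} every state satisfies $\av{\omega(u)}\ge-P$. We call it
\emph{optimal} if equality holds. Optimal states exist: take minimisers on circles with
$\Omega/L\to-P$, average them over translations, and pass to a weak limit. Almost all
ergodic components of an optimal state are optimal.

The next lemma is our version of the insertion argument of~\cite{AR}. If $u$ has period
$\ell$ and $w_\tau=u(\cdot+\tau\ell)$, then the competitor in its proof is just $u$ on
a circle of slightly different length. We shall apply it to less obvious loops.

\begin{lemma}\label{lem:loop}
Let $\nu$ be optimal, and let $w_\tau$, $J_\tau$ be smooth families of real fields with
period~$1$ in~$\tau$. Suppose that $w_\tau\in\cX$, that $\dot w=J'$, and that $w_0$ is a
fixed translate of $u$. Then
\[
 \int_0^1\av{J\Lambda w}\,\dd\tau=0\,.
\]
\end{lemma}

\begin{proof}
Since $\partial_\tau\av{\omega(w)}=\av{\dot w(\log w+Kw-\mu)}=0$, we have
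$\av{\omega(w_\tau)}=-P$ for all $\tau$. For small $\varepsilon\ne0$ consider
$\rho(x)=w_{\varepsilon x}(x)$. With $\tau=\varepsilon x$, Taylor's formula and
integration by parts give
\[
 K\rho(x)-Kw_\tau(x)=\varepsilon\int_{-1}^1sJ'_\tau(x+s)\,\dd s+O(\varepsilon^2)
 =\varepsilon\Lambda J_\tau(x)+O(\varepsilon^2)\,.
\]
Thus the expectation of $\omega(\rho)(x)$ is
$-P+\frac\varepsilon2\av{J_\tau\Lambda w_\tau}+O(\varepsilon^2)$.
Averaging over $x\in[0,L]$ and letting $L\to\infty$, we infer from \eqref{eq:low} that
$\varepsilon\int_0^1\av{J\Lambda w}\,\dd\tau\ge O(\varepsilon^2)$.
This holds for both signs of $\varepsilon$.
\end{proof}

Larger changes of length exclude short periods.

\begin{lemma}\label{lem:per}
If an optimal state consists of the translates of a nonconstant function $u$ with
period $\ell$, then $\ell>1$.
\end{lemma}

\begin{proof}
Write $u=\xi+f$, where $\xi=\av u$, and let $\Psi(r)=\av{f\int_0^rf(\cdot+s)\,\dd s}$.
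Then $\Psi$ has period $\ell$ and $\Psi(0)=0$. For the profile $x\mapsto u(rx)$ the value of
$\Omega$ per unit length is
\begin{equation}\label{eq:dil}
 \av{u(\log u-1-\mu)}+\xi^2+\Psi(r)/r\,.
\end{equation}
Comparison with the constant $\xi$ and Jensen's inequality yield $\Psi(1)<0$, so
$\ell\ne1$. If $\ell<1$, then $r=1-\ell$ would give $\Psi(r)/r=\Psi(1)/r<\Psi(1)$,
contrary to optimality.
\end{proof}

We turn to the spectral theory of \eqref{eq:V}. It rests on the companion equation
\begin{equation}\label{eq:M}
 y'=Ey(1-y)(y_--y_+)
\end{equation}
with a complex parameter $E\ne0$. This equation is invariant under $y\mapsto1-y$ and
under $x\mapsto-x$.

\begin{lemma}\label{lem:miura}
Let $y\colon\RR\to\CC\smallsetminus\{0,1\}$ be bounded and have a bounded continuous
derivative. Put $w=Ey(1-y_+)$ and $\tilde w=Ey(1-y_-)$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $y$ solves \eqref{eq:M}, then $w$ and $\tilde w$ solve \eqref{eq:V}, and
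$\tilde w=w+(\log(1-y))'$.
\item If $w$ solves \eqref{eq:V} and $\sup|y|<\frac12$, then $y$ solves \eqref{eq:M}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the left side of \eqref{eq:M} minus the right side. Expanding, we find
\[
 \frac{w'}w-(w_--w_+)=\frac\Delta y-\frac{\Delta_+}{1-y_+}\,.
\]
This proves (i) for $w$. Replacing $y$ by $1-y$ turns $w$ into $\tilde w_+$, and
$\tilde w-w=Ey(y_+-y_-)=-y'/(1-y)$. In (ii) we obtain
$\sup|\Delta|\le\theta\sup|\Delta|$ with some $\theta<1$.
\end{proof}

For $u\in\cX$ and $x\in\RR$ let $A_x$ be the symmetric tridiagonal operator on
$\ell^2(\ZZ)$ with zero diagonal and entry $\sqrt{u(x+n)}$ in position $(n,n+1)$.
Let $A_x^+$ and $A_x^-$ be its compressions to the positive and to the negative integers.
Denote the spectral measures of $A_x^2$ at $\delta_0$ and of $(A_x^\pm)^2$ at
$\delta_{\pm1}$ by $\sigma_x$ and $\sigma_x^\pm$. These are probability measures on
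$[0,4z]$, whose moments are polynomials in the numbers $u(x+n)$. For $E$ in
$D=\CC\smallsetminus[0,4z]$ define
\[
 y(x)=u(x)\int\frac{\dd\sigma_x^+(s)}{E-s}\,,\qquad
 \hat y(x)=1-u(x-1)\int\frac{\dd\sigma_x^-(s)}{E-s}\,,\qquad v=Ey\,.
\]
These functions are analytic in $E$ and jointly continuous in $u$ and $E$. The Schur
complement formula (see~\cite[Chapter~2]{Te}) gives
\begin{equation}\label{eq:rec}
 u=Ey(1-y_+)=E\hat y(1-\hat y_+)
 \quad\text{and}\quad
 G:=\frac1{\hat y-y}=E\int\frac{\dd\sigma_x(s)}{E-s}\,.
\end{equation}
For $E<0$ we have $y<0<\hat y$. For $E$ in the upper half-plane $\HH$, the fact that
$\sigma_x^+$ has positive mean implies
\begin{equation}\label{eq:sign}
 \Im y<0\,,\qquad \Im v<0\,,\qquad \Im v/\Im y\le4z\,.
\end{equation}

If $|E|$ is large, then the expansion of $y$ in powers of $1/E$ can be differentiated
termwise in~$x$, and Lemma~\ref{lem:miura}(ii) shows that $y$ solves \eqref{eq:M}. By
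analytic continuation of the integrated equation, this holds for all $E\in D$. By the two
symmetries, $\hat y$ solves \eqref{eq:M} as well. Eliminating $y_\pm$ by means of
\eqref{eq:rec}, we see that both functions obey the Riccati equation
\begin{equation}\label{eq:ric}
 y'=Ey^2+by+u\,,\qquad\text{where } b=u_--u-E\,.
\end{equation}

All logarithms below are principal values. For $E\in\HH$ we have $(1-y)/y\in\HH$, and we set
\begin{equation}\label{eq:h}
 h(E)=\log\frac{1-y}y+E-Kv\,.
\end{equation}
By \eqref{eq:M} this does not depend on $x$. Moreover, $h'$ extends analytically to $D$.
Since $y=u/E+O(E^{-2})$ and $\log u+Ku=\mu$, we have
\begin{equation}\label{eq:asy}
 h(E)=E+\log E-\mu+O(1/E)\,,
\end{equation}
where the error term is analytic at infinity and real on the real axis.

Given numbers $0=E_0<E_1<\dots<E_{2g+1}$, we write $R=\prod_i(E-E_i)$ and take the branch
of $\sqrt R$ that behaves like $E^{g+1}$ at infinity. Values on $\RR$ are limits from
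$\HH$. The intervals $[E_{2j},E_{2j+1}]$ are called \emph{bands}, and the $g$ open
intervals between them are called \emph{gaps}.

\begin{lemma}\label{lem:gap}
Let $\nu$ be an ergodic state. Then $h$ is the same for all $u\in\supp\nu$. There are
$g\ge0$, a polynomial $R$ as above, and a real monic polynomial $Q$ of degree $g+1$ such
that $h'=Q/\sqrt R$ and the following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item We have $\Re h=0$ on the bands and $\Im h\in2\pi\ZZ$ on the gaps.
\item Every band has an interior point to a neighbourhood of which $y$ extends
analytically from $\HH$, jointly continuously in $u\in\supp\nu$ and $E$, and with $\Im y<0$.
\item For all $u\in\supp\nu$ and $x\in\RR$, the function $H=G\sqrt R/E$ is a real monic
polynomial of degree $g$ in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds because $h(E)$ is a continuous, translation invariant function
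of $u$. Let $M(x)$ be the transfer matrix from $x$ to $x+1$ of the linear system
\[
 \phi'=\begin{pmatrix}u_--E&u\\-E&u\end{pmatrix}\phi\,,
 \qquad\text{and put}\qquad
 T=\begin{pmatrix}0&u\\-E&E\end{pmatrix}M\,.
\]
The matrix $T$ is entire in $E$ and real for real $E$. Its trace vanishes at $E=0$, and
$\det T=Eu\,e^{Ku-E}=zEe^{-E}$. By \eqref{eq:ric} and \eqref{eq:rec}, the vectors
$(y,1)$ and $(\hat y,1)$ are eigenvectors of~$T$. Call the eigenvalues $\zeta$ and
$\hat\zeta$. Explicitly,
\[
 \zeta=\frac uy\exp\int_x^{x+1}(u-v)\,.
\]
Equations \eqref{eq:M} and \eqref{eq:rec} give $y'/y=u_--u+v-v_+$, whence $\zeta'=0$.
Using $u_-/y_-=E(1-y)$ we thus obtain $\zeta^2=\zeta\zeta_-=zEe^{h-E}$. Consequently,
\[
 F:=\cosh^2\frac h2=\frac{(\tr T)^2e^E}{4zE}
\]
is entire and nonnegative on $(0,\infty)$. It has a zero of odd order at $0$, and all its
other zeros have even order.

Now $h'^2=F'^2/(F(F-1))$ is meromorphic in $\CC$, analytic in $D$, and tends to $1$ at
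infinity. So it is rational. At a zero of $F(F-1)$ of order $k$ it has order $k-2$, and
elsewhere it has even nonnegative order. Being a square in $D$, it has odd order only at
points of $[0,4z]$. These are $0$ and the zeros of $F-1$ of odd order. There is an odd
number of the latter, since $F(0)=0$ and $F(E)\to\infty$ as $E\to+\infty$. Name them
$E_1<\dots<E_{2g+1}$. Then $h'^2R$ is the square of a monic polynomial $Q$, which is real
because $h'$ is real for large real $E$. We have $0\le F\le1$ on the bands and $F\ge1$ on
the gaps, and this proves~(i).

Next we observe that
\begin{equation}\label{eq:disc}
 (\hat\zeta-\zeta)^2=(\tr T)^2-4\det T=4zEe^{-E}(F-1)\,.
\end{equation}
At an interior point of a band with $F<1$, the real matrix $T$ has nonreal eigenvalues,
so $T_{21}\ne0$. Moreover, $h$ and hence $\zeta$ extend analytically across this point.
The formula $y=(\zeta-T_{22})/T_{21}$, the compactness of $\supp\nu$, and
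\eqref{eq:sign} now yield (ii).

By \eqref{eq:disc} the function $(\hat\zeta-\zeta)/\sqrt R$ extends to an entire function.
As $G=T_{21}/(\hat\zeta-\zeta)$, it follows that $H$ is meromorphic in $\CC$. Its poles lie
in a finite subset of $[0,4z]$ that does not depend on $u$. In view of \eqref{eq:rec}, a
pole at $s$ forces $\sigma_x(\{s\})>0$. On the other hand,
\[
 \sum_{n\in\ZZ}\sigma_{x+n}(\{s\})=\dim\ker(A_x^2-s)\le4\,,
\]
and all summands have the same expectation, which must therefore be zero. So almost
surely $H$ is entire. Since $H\sim E^g$ at infinity, it is then a real monic polynomial of
degree~$g$. This is a closed condition on $u$, so it holds throughout $\supp\nu$.
\end{proof}

We record a simple observation about functions with $h'=Q/\sqrt R$.

\begin{fact}\label{f:two}
If $\Re h$ vanishes at both ends of a gap $I$ and $\int_I\Re h\,\dd E/E=0$, then $Q$ has
two distinct zeros in $I$.
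\end{fact}

\begin{proof}
The function $\Re h$ is not constant on $I$, so it has a positive maximum and a negative
minimum there.
\end{proof}

Let $h$ be any function on $\overline\HH$ that has a derivative of the form $Q/\sqrt R$
with $Q$ real, satisfies \eqref{eq:asy}, and has $h(0)=\pi i$. For $E>0$ put
\[
 \eta(E)=\Im h(E)\quad\text{and}\quad W(E)=\int_0^E\Re h(s)\,\frac{\dd s}s\,.
\]
We call $h$ \emph{balanced} if $0\le\eta\le2\pi$ everywhere, $\eta=0$ wherever $W>0$,
and $\eta=2\pi$ wherever $W<0$.

\begin{lemma}\label{lem:uni}
For each $\mu$ there is at most one balanced function.
\end{lemma}

\begin{proof}
Let $h_1$ and $h_2$ be balanced. Their difference is real on the negative axis, of order
$O(|E|^{1/2})$ at $0$, and of order $O(1/|E|)$ at infinity. We may therefore apply Green's
formula to the bounded function $f(E)=\int_0^E(h_1-h_2)\,\dd s/s$, which gives
\[
 \iint_\HH|f'|^2=\int_\RR\Re f\cdot\Im f'\,\dd E
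 =\int_0^\infty(W_1-W_2)(\eta_1-\eta_2)\,\frac{\dd E}E\,.
\]
By definition, $W_1(\eta_1-\eta_2)\le0$ and $W_2(\eta_2-\eta_1)\le0$. Hence $f'=0$.
\end{proof}

\begin{lemma}\label{lem:bal}
\begin{enumerate}[label=\upshape(\roman*)]
\item If $\mu\le\mu_c$, then the function $h$ belonging to the constant member of $\cX$
is balanced, and $h'^2$ has at most two poles.
\item For every solution of \eqref{eq:sys} the function $h(E)=\int_{E_3}^EQ/\sqrt R$ is
balanced, and the poles of $h'^2$ are $0$, $E_1$, $E_2$, and $E_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the constant $\xi$ we have $R=E(E-4\xi)$ and $E(1-2y)=\sqrt R$. Hence
\[
 h=\sqrt R+\log\frac{E+\sqrt R}{E-\sqrt R}
 \quad\text{and}\quad h'=\frac{E-2\xi+1}{\sqrt R}\,.
\]
So $h$ is positive on $(4\xi,\infty)$. At $E=2\xi(1+\cos k)$, where $0\le k\le\pi$, it equals
$i(k+2\xi\sin k)$. The inequality $k+2\xi\sin k\le2\pi$ holds for all these $k$ precisely
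if $\xi\le\xi_c$. This proves (i).

In (ii) the shape of $Q$ gives $h'=1+1/E+O(E^{-2})$, so the last equation of
\eqref{eq:sys} yields \eqref{eq:asy}. As $h'$ is real on the negative axis, we have
$\Im h=\pi$ there. On the first band, the gap, and the second band, $\sqrt R/\sqrt{|R|}$
equals $-i$, $-1$, and $i$, respectively. Thus the first equation shows that $\Re h=0$
on both bands, and the third that $\eta=2\pi$ on the gap. After an integration by parts,
the second equation says that $W(E_2)=0$.

By Fact~\ref{f:two} both zeros of $Q$ lie in the gap, and $Q$ is positive outside the gap.
It follows that $\eta$ increases from $\pi$ to $2\pi$ on the first band and decreases from
$2\pi$ to $0$ on the second, while $W=0$ on both. On the gap, $\Re h$ is first negative and
then positive, so $W\le0$. On $(E_3,\infty)$ we have $h>0$, so $\eta=0$ and $W>0$.
\end{proof}

\section{The proof}\label{sec:proof}

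We shall build loops in $\cX$ by applying the transformation $w\mapsto\tilde w$ of
Lemma~\ref{lem:miura} twice. The following lemma tells us how one application changes the
integrand of Lemma~\ref{lem:loop}. Let $\cL$ be the analytic function on
$\CC\smallsetminus\bigl((-\infty,0]\cup[1,\infty)\bigr)$ with
\[
 \cL(1/2)=0\quad\text{and}\quad \cL'(y)=-\frac{\log y}{1-y}-\frac{\log(1-y)}y\,.
\]
It satisfies $\cL(1-y)=-\cL(y)$.

\begin{lemma}\label{lem:step}
Let $y$ be any smooth family of nowhere real fields solving \eqref{eq:M} with the parameter
$E=e^\lambda$, where $\lambda$ is a smooth function of $\tau$. Put $p=\log y$ and
$q=\log(1-y)$, and let $w$, $\tilde w$ be as in Lemma~\ref{lem:miura}. Suppose that
\begin{equation}\label{eq:star}
 Kw=\mu-\lambda-p-q_+
\end{equation}
and that $\dot w=J'$ for a smooth family $J$. Then $K\tilde w=\mu-\lambda-p-q_-$, the
family $\tilde J=J+\dot q$ satisfies $\partial_\tau\tilde w=\tilde J'$, and
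\[
 \av{\tilde J\Lambda\tilde w}-\av{J\Lambda w}=\dot B+2\dot\lambda\av{Ey-w-q}\,,
\]
where $B=\av{\cL(y)+(\lambda-\mu)q-2wq_+-2Ey}$.
\end{lemma}

\begin{proof}
The first two statements follow from $\tilde w=w+q'$. Differentiating \eqref{eq:star} we get
\begin{equation}\label{eq:J}
 J_+-J_-=-(\dot\lambda+\dot p+\dot q_+)=-\dot w/w\,.
\end{equation}
Together with $\av{q\dot q_+}=\av{q_-\dot q}$ this leads to
\begin{align*}
 \av{JKw-\tilde JK\tilde w}
 &=\av{q(J_+-J_-)}+\av{\dot q(\lambda-\mu+p+q_-)}\\
 &=\av{p\dot q-q\dot p}+(\lambda-\mu)\av{\dot q}-\dot\lambda\av q\\
 &=\partial_\tau\av{\cL(y)+(\lambda-\mu)q}-2\dot\lambda\av q\,.
\end{align*}

Since $\av{\dot w}=\av{J'}=0$, equation \eqref{eq:J} also shows
$\av{J(w_++w_-)}=2\av{wJ_-}$. The same reasoning applies to $\tilde J$ and $\tilde w$. So the
remaining terms contribute twice the quantity
\begin{align*}
 \av{\tilde w\tilde J_--wJ_-}
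 &=\av{q'J_-}+\av{\tilde w\dot q_-}
 =-\av{q_+\dot w}+\av{\tilde w\dot q_-}\\
 &=-\partial_\tau\av{wq_+}+\av{w\dot q_++\tilde w\dot q_-}
 =-\partial_\tau\av{wq_+}-E\,\partial_\tau\av{yy_+}\,.
\end{align*}
Finally, $\av{yy_+}=E^{-1}\av{Ey-w}$ implies
$-E\,\partial_\tau\av{yy_+}=-\partial_\tau\av{Ey}+\dot\lambda\av{Ey-w}$.
Adding everything up gives the desired formula.
\end{proof}

We can now derive the condition that optimality imposes on each gap.

\begin{prop}\label{prop:act}
For an ergodic optimal state, every gap $I$ satisfies
\[
 \int_I\Re h(E)\,\frac{\dd E}E=0\,.
\]
\end{prop}

\begin{proof}
In each of the two bands adjacent to $I$ choose a point as in Lemma~\ref{lem:gap}(ii).
Join the left point to the right one by a smooth path $E(\tau)$, $0\le\tau\le1$, that is
constant near both ends and otherwise runs in $\HH$. Along this path $y$ is a smooth
family, by Cauchy's estimates and \eqref{eq:ric}. Both $\chi=\Im y$ and $\varphi=\Im v$ are
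negative and, by compactness, bounded away from zero. Put $\lambda=\log E$, $p=\log y$,
$q=\log(1-y)$, and
\[
 \kappa=\frac\chi\varphi>0\,,\qquad \tilde u=Ey(1-y_-)\,,\qquad
 Y=\frac{1-y_-}{\bar E\kappa_-}\,,\qquad u^*=\bar EY(1-Y_-)\,.
\]
Taking imaginary parts in $1-y_+=u/v$ and in $E-v=u_-/y_-$ we obtain
\begin{equation}\label{eq:im}
 \chi_+=\frac{u\varphi}{|v|^2}\quad\text{and}\quad
 \varphi-\Im E=\frac{u_-\chi_-}{|y_-|^2}\,.
\end{equation}

\begin{claim}\label{cl:1}
We have $1-Y_+=v\kappa_-$ and $\tilde u=\bar EY(1-Y_+)$. Moreover, $Y$ solves
\eqref{eq:M} with the parameter $\bar E$.
\end{claim}

\begin{proof}
Multiplied by $\bar E\chi$, the first identity reads
$\bar E\chi-(1-y)\varphi=|E|^2y\chi\kappa_-$. Because of $\varphi-\bar E\chi=y\Im E$, the left
side is $y(\varphi-\Im E)$. So by \eqref{eq:im} both sides equal $yu_-\chi_-/|y_-|^2$.
The second identity follows at once.

All these definitions and identities make sense for every $E\in\HH$. For large $|E|$ we have
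$\sup|Y|<\frac12$ by \eqref{eq:sign}. As $\tilde u$ solves \eqref{eq:V},
Lemma~\ref{lem:miura}(ii) then shows that $Y$ solves \eqref{eq:M} with the parameter
$\bar E$. By \eqref{eq:ric}, both sides of that equation are real-analytic functions of
$E\in\HH$. Hence it holds on all of $\HH$, and by continuity also at the ends of the path.
\end{proof}

The numbers $y$ and $v$ lie in the lower half-plane, while $1-y$ and $Y$ lie in the upper
one. Comparing arguments, we find that the principal logarithms obey
\begin{equation}\label{eq:logs}
\begin{aligned}
 \log v&=\lambda+p\,,& q_+&=\log u-\log v\,,\\
 \log Y&=q_--\bar\lambda-\log\kappa_-\,,\qquad& \log(1-Y_+)&=\log v+\log\kappa_-\,.
\end{aligned}
\end{equation}
The first line gives $Ku=\mu-\lambda-p-q_+$. So Lemma~\ref{lem:step} applies to $y$, with
$w=u$ and $J=0$. It yields $K\tilde u=\mu-\lambda-p-q_-$, which by \eqref{eq:logs} equals
$\mu-\bar\lambda-\log Y-\log(1-Y_+)$. So the lemma also applies to $Y$ and $\bar\lambda$,
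with $w=\tilde u$ and $J=\dot q$. Let $B$ and $B^*$ be the functions it provides in these
two cases.

By \eqref{eq:logs} we have $q+\log(1-Y)=\log u_-+\log\kappa_{--}$. Lemma~\ref{lem:miura}(i)
and Claim~\ref{cl:1} therefore give two expressions for $u^*$, namely
\[
 u^*=u_{--}+(\log\kappa_{--})'\quad\text{and}\quad
 u^*=u_{--}\,\frac{\kappa_{---}}{\kappa_-}\,.
\]
Together they show that $u^*$ is positive and that $\log u^*+Ku^*=\mu$, that is, $u^*\in\cX$.
Moreover, the second application of Lemma~\ref{lem:step} ends with the real family
$J^*=\partial_\tau\log\kappa_{--}$. Near both ends of the path we have $\kappa=1/E$, and thus
$u^*=u_{--}$ and $J^*=0$. Hence both families extend periodically in~$\tau$, and
Lemma~\ref{lem:loop} gives
\begin{equation}\label{eq:zero}
 \int_0^1\av{J^*\Lambda u^*}\,\dd\tau=0\,.
\end{equation}
It remains to evaluate this integral.

\begin{claim}\label{cl:2}
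The number $N=2\av{v-u-q}$ equals $E+\lambda-\mu-h(E)$, and
\[
 2\av{\bar EY-\tilde u-\log(1-Y)}=\bar N\,.
\]
\end{claim}

\begin{proof}
The first statement follows from $h=\av{q-p}+E-2\av v$ and $2\av u=\mu-\lambda-\av{p+q}$.
For the second, note that $\av{\tilde u}=\av u$. By \eqref{eq:im} we have
$\av{\log\kappa}=\av{\log u-2\log|v|}$, so \eqref{eq:logs} shows that $\av{\log(1-Y)}$ is the
conjugate of $\av q$. The imaginary part of \eqref{eq:ric} can be written as
\[
 \frac{\chi'}\chi=\bar v+u_--u-\frac{1-y}\kappa\,.
\]
Taking expectations we conclude that $\av{\bar EY}=\av{(1-y)/\kappa}=\av{\bar v}$.
\end{proof}

We add the two instances of Lemma~\ref{lem:step} and integrate. Since $E$ and $\lambda$ are
real at the ends of the path, \eqref{eq:zero} becomes
\begin{equation}\label{eq:sum}
 \Bigl[B+B^*+2E+\lambda^2-2\mu\lambda\Bigr]_{\tau=0}^{\tau=1}
 =2\Re\int_0^1h(E)\,\frac{\dot E}E\,\dd\tau\,.
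\end{equation}
At either end we have $Y=1-y_-$, so the terms involving $\cL$ cancel. Also
$\av{\tilde up}=\av{up}$, because $q'p$ is the derivative of a field. It follows that
\begin{align*}
 B+B^*&=(\lambda-\mu)\av{p+q}-2\av{u(p+q_+)}-2E\\
 &=(\lambda-\mu)\bigl(\mu-\lambda-2\av u\bigr)-2\av{u(\log u-\lambda)}-2E\,.
\end{align*}
Thus the expression in square brackets equals $2\mu\av u-\mu^2-2\av{u\log u}$ at both ends,
and the left side of \eqref{eq:sum} vanishes. On the right side, Cauchy's theorem allows us
to move the path onto the real axis. As $\Re h=0$ on the bands, only the integral over $I$
remains.
\end{proof}

\begin{prop}\label{prop:class}
Let $\nu$ be an ergodic optimal state. Then either $\nu$ is concentrated on the constant
member of $\cX$, or \eqref{eq:sys} has a solution such that $\nu$ is the uniform distribution
on the translates of \eqref{eq:cry}. In the second case this function is not constant, and
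its least period lies in $(1,2]$.
\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{lem:gap}. By Proposition~\ref{prop:act} and
Fact~\ref{f:two}, the polynomial $Q$ has two zeros in each gap. Hence $2g\le g+1$, that is,
$g\le1$.

Fix $u\in\supp\nu$. The difference of the Riccati equations \eqref{eq:ric} for $\hat y$ and
$y$ gives
\begin{equation}\label{eq:H1}
 E(y+\hat y)+b=-H'/H\,.
\end{equation}
Substituting this and $\hat y-y=\sqrt R/(EH)$ into their sum, we obtain
\begin{equation}\label{eq:H2}
 H'^2-2HH''-R=H^2(2b'-b^2+4Eu)\,,
\end{equation}
which is an identity between polynomials in $E$. For $E<0$ we have $|(y+\hat y)G|\le1$. So
$E(y+\hat y)H=(y+\hat y)G\sqrt R$ tends to $0$ as $E\uparrow0$, and \eqref{eq:H1} yields
\begin{equation}\label{eq:H3}
 H'=(u-u_-)H\qquad\text{at } E=0\,.
\end{equation}
If $g=0$, then $H=1$. Thus $u=u_-$, and $u$ is constant by \eqref{eq:V}.

From now on let $g=1$, and write $H=E-\gamma(x)$. By \eqref{eq:rec} the imaginary part of
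$H/\sqrt R$ is negative in $\HH$. Hence $H\le0$ on the first band and $H\ge0$ on the second,
which means that $E_1\le\gamma\le E_2$. Evaluating \eqref{eq:H2} and its derivative with
respect to $E$ at $E=\gamma$, we find $\gamma'^2=R(\gamma)$ and $2\gamma''=R'(\gamma)$. So
$\gamma$ oscillates between $E_1$ and $E_2$, with least period
\[
 \ell=2\int_{E_1}^{E_2}\frac{\dd s}{\sqrt{|R(s)|}}\,.
\]
The expansion $G=1+(u+u_-)/E+O(E^{-2})$ gives $u+u_-=c-\gamma$, and \eqref{eq:H3} gives
$u-u_-=\gamma'/\gamma$. Therefore $u$ is of the form \eqref{eq:cry} and has least period $\ell$.
As $R$ is the same for all $u\in\supp\nu$, the state $\nu$ is the uniform distribution on the
translates of this function. By Lemma~\ref{lem:per} we have $\ell>1$.

Next we determine $\Im h$ on the gap. Equation \eqref{eq:H1} shows that
$2v=-H'/H-b-\sqrt R/H$, whence $E-2\av v=\sqrt R\,\av{1/H}$. So \eqref{eq:h} becomes
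\[
 h(E)=\Bigl\langle\log\frac{1-y}y\Bigr\rangle
 +\frac{2\sqrt{R(E)}}\ell\int_{E_1}^{E_2}\frac{\dd s}{(E-s)\sqrt{|R(s)|}}\,.
\]
The imaginary part of the first term lies between $0$ and $\pi$. That of the second tends to
$2\pi/\ell$ as $E\in\HH$ approaches a point of the gap. On the gap we thus have
\[
 0<\frac{2\pi}\ell\le\Im h\le\frac{2\pi}\ell+\pi<3\pi\,.
\]
By Lemma~\ref{lem:gap}(i) this forces $\Im h=2\pi$, and hence $\ell\le2$.

It remains to check \eqref{eq:sys}. By \eqref{eq:asy} we have $Q=E^2+(1-c)E+d$ for some real
$d$, and $h$ is real on $[E_3,\infty)$. So $h(E_3)=0$, and \eqref{eq:asy} gives the last
equation. The first holds because $\Re h$ vanishes at $E_1$ and $E_2$. The second follows from
Proposition~\ref{prop:act} by partial integration. The third says that $h(E_2)=2\pi i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mu\le\mu_c$, then \eqref{eq:sys} has no solution, for otherwise Lemma~\ref{lem:bal} would
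provide two distinct balanced functions, contrary to Lemma~\ref{lem:uni}. So by
Proposition~\ref{prop:class} the only ergodic optimal state is the constant one.

If $\mu>\mu_c$, then the constant state is not optimal by \eqref{eq:cos}. As ergodic optimal
states exist, Proposition~\ref{prop:class} shows that \eqref{eq:sys} has a solution. By
Lemmas~\ref{lem:uni} and~\ref{lem:bal}(ii) it has only one. So again there is exactly one
ergodic optimal state.

In both cases the ergodic decomposition shows that there is a unique optimal state $\nu_\mu$.
It is the uniform distribution on the translates of the function $u_\mu$ described in (a) or
(b). In particular, $u_\mu$ attains the infimum. Conversely, any profile attaining it lies in
$\cX$ by Fact~\ref{f:min}. Its translates form an optimal state, so it is a translate of
$u_\mu$.

To prove (c), let $\mu_n\to\mu$. The functions $u_{\mu_n}$ are uniformly bounded, uniformly
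bounded away from zero, and uniformly Lipschitz, so the sequence $(\nu_{\mu_n})$ is tight.
Every limit point is a state for $\mu$, and it is optimal because $P$ is continuous. Thus
$\nu_{\mu_n}\to\nu_\mu$, and $\xi(\mu_n)\to\xi(\mu)$.

For (d), we use the restriction of $u_\mu$ to $[0,L]$ as a competitor and obtain
$\Omega(\rho_L)\le-PL+O(1)$. Hence every limit point of the uniform distributions on the
translates of $\rho_L$ is optimal, and these distributions converge to $\nu_\mu$. The measure
they assign to any open neighbourhood of $\supp\nu_\mu$ therefore tends to $1$.
\end{proof}

\section{A concluding remark}\label{sec:conc}

One more change of length yields the equation of state. For $u=u_\mu$ the expression
\eqref{eq:dil} is least at $r=1$. So $\Psi'(1)=\Psi(1)$, which means that
$\av{uu_+}=\frac12\av{uKu}$. Since $\omega(u)=-u-\frac12uKu$ on $\cX$, we get
$P=\av{u+uu_+}$. On the other hand, expanding \eqref{eq:h} one step further shows that
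\[
 h(E)=E+\log E-\mu-\frac{2\av{u+uu_+}}E+O(E^{-2})\,.
\]
Comparing this with $h'=Q/\sqrt R$ we conclude that for $\mu>\mu_c$ the pressure is
\[
 P(\mu)=\frac{c+d}2+\frac{c^2-E_1E_2-E_1E_3-E_2E_3}4\,,
\]
while for $\mu\le\mu_c$ it is $\xi+\xi^2$, where $\xi=\xi(\mu)$.

Our results concern the free energy per unit length of the mean-field functional. They do not
address isolated defects of the infinite crystal, which do not affect this quantity. The proof
also relies on the exact form of the entropy. In particular, it does not answer the question of
Lewin and Nam~\cite{LN} on the periodicity of Gross--Pitaevskii ground states.

\end{document}
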